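\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Regularization up to and beyond the logarithmic threshold]{Regularization for drift-diffusion equations with nonlocal diffusion, up to and beyond the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study active scalars with a zero-order velocity law and a L\'evy-type diffusion whose kernel is bounded below by $\mu(|y|)|y|^{-d}$. We show that solutions of size $M$ are regular as soon as $\int_0^{Mt}\mu>CM$. This criterion is optimal in the class, up to the constant, and gives immediate smoothing of rough data whenever $\int_0^1\mu=\infty$. For the C\'ordoba-C\'ordoba-Fontelos equation we go beyond this threshold: global regularity and immediate smoothing hold for data of any size if $\mu(r)\ge r^{-1}\exp(-c|\log r|^{1/5})$ near zero. In particular the diffusion may be supercritical by an arbitrary power of the logarithm. The proof uses the regularizing effect of the nonlinear term.
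\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta+\LL\theta=\epsilon\Delta\theta,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
on $\R^d$, with $\epsilon=0$ or in the limit $\epsilon\to0+$. The velocity and the diffusion are
\[
u=\mathcal P(\theta)=a\theta+\pv\int_{\R^d}S(y)\theta(\cdot+y)\dd y,\qquad
\LL f=\pv\int_{\R^d}\big(f-f(\cdot+y)\big)K(y)\dd y.
\]
Here $a\in\R^d$, and $S(y)=\Psi(y/|y|)|y|^{-d}$ is a Calder\'on-Zygmund kernel, with $\Psi$ Lipschitz and of mean zero. The kernel $K$ is even, $\min\{1,|y|^2\}K\in L^1$, and
\begin{equation}\label{K}
K(y)\ge \frac{\mu(|y|)}{|y|^d}-k(y),\qquad 0\le k\in L^1(\R^d).
\end{equation}
On $\mu$ we assume only the following.
\begin{itemize}
\item[(\textbf A)] $\mu:\,]0,\infty[\,\to[0,\infty[$ is continuous, $\mu\not\equiv0$, and $r^\beta\mu(r)$ is non-increasing for some $\beta\in\,]0,\frac12]$.
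\end{itemize}
The main example is $\LL=|D|^\alpha$, with $\mu(r)=c\,r^{-\alpha}$ and $k=0$; it is critical for $\alpha=1$ and supercritical for $\alpha<1$. The three classes of kernels studied by Miao and Xue \cite{MX} are included. Their Case (I) has $k=0$ and $\mu>0$, their Case (II) has $k=0$, and their Case (III) allows $k\ne0$.

For the surface quasi-geostrophic (SQG) equation, $d=2$ and $u=\nabla^\perp|D|^{-1}\theta$, critical global regularity is due to \cite{KNV,CV}. Eventual regularity in the supercritical range was obtained in \cite{Sil,Dab,Kis,CzV}. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} proved that smooth data remain smooth under the condition
\begin{equation}\label{Osg}
\int_0^1\mu(r)\dd r=\infty;
\end{equation}
see \cite{Choi} for gradient bounds.

For the Burgers equation, $d=1$ and $u=\theta$, shocks form for every $\alpha<1$ \cite{KNS,DDL}. More precisely, \eqref{Osg} is the dividing line between global regularity and blowup \cite{DKSV}.

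For the C\'ordoba-C\'ordoba-Fontelos (CCF) equation \cite{CCF1},
\begin{equation}\label{CCF}
d=1,\qquad u=\pm H\theta,\qquad Hf(x)=\frac1\pi\,\pv\int_\R\frac{f(y)}{x-y}\dd y,
\end{equation}
solutions are global for $\alpha\ge1$ \cite{Dong} and may blow up for $\alpha<\frac12$ \cite{LiR}. Do \cite{Do} proved eventual regularity, and global regularity for slightly supercritical diffusions of the type \eqref{Osg}. Global regularity is also known when $1-\alpha$ is small in terms of the data \cite{FM,MX}. Silvestre and Vicol \cite{SV} conjectured that the nonlinear term has a H\"older regularizing effect, which would separate the CCF equation from the Burgers equation. We know of no earlier regularity theorem for arbitrary data of the CCF equation in a range where the Burgers equation blows up.

For general $\mathcal P$, Miao and Xue \cite{MX} proved eventual regularity in Case (I), with an explicit time for stable kernels, and global regularity of smooth data under \eqref{Osg}. For rough bounded data they obtained immediate smoothing when $r^{-1}|\log r|^{-1}\lesssim\mu(r)\lesssim r^{-1}$ near zero. We first put these results in a form that is optimal for general $\mathcal P$. We then go beyond \eqref{Osg} for the CCF equation.

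A \emph{smooth solution} is one that belongs to $C^1_tH^s_x$ for all $s$. A \emph{vanishing viscosity solution} is a distributional limit, along a sequence $\epsilon\to0+$, of global smooth solutions whose data are obtained by truncating and mollifying $\theta_0$. We call it \emph{regular for $t>T$} if all its spatial derivatives are bounded on $I\times\R^d$ for each compact $I\subset\,]T,\infty[$. When $\divg u=0$ and $\theta_0\in L^2$, the equation then gives smoothness in time as well. All estimates below are uniform in $\epsilon\ge0$.

\begin{theorem}\label{thm1}
Assume \eqref{K} and {\rm(\textbf A)}. There is $C_*=C_*(d,\beta,\mathcal P)$ such that every smooth solution with $|\theta|\le M$ on $[0,t]$, where $t\|k\|_{L^1}\le1$, satisfies, for $0<\rho<Mt$,
\begin{equation}\label{crit}
\int_\rho^{Mt}\mu(r)\dd r\ge C_*M\quad\Longrightarrow\quad\|\nabla\theta(t)\|_{L^\infty}\le\mu(\rho).
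\end{equation}
Moreover, every vanishing viscosity solution has the following properties.
\begin{enumerate}
\item If $k=0$ and $\|\theta_0\|_{L^\infty}\le M$, it is regular for
\[
t>T_*:=\inf\Big\{\tau>0:\int_0^{M\tau}\mu(r)\dd r>C_*M\Big\}.
\]
Under \eqref{Osg} we have $T_*=0$.
\item Let $\divg u=0$ and $\theta_0\in L^2$. Under \eqref{Osg} the solution is regular for $t>0$. If instead $k=0$ and $\mu>0$, it is regular for $t>T$, where $T<\infty$ depends on the data only through $\|\theta_0\|_{L^2}$.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm2}
There are absolute constants $c_*>0$ and $\alpha_0<1$ such that the following holds for the CCF equation \eqref{eq}, \eqref{CCF}.
\begin{enumerate}
\item Suppose that $K\ge0$ and that, for some $r_1\in\,]0,1[$,
\begin{equation}\label{Kexp}
K(y)\ge \frac1{|y|^2}\exp\Big(-c_*\Big(\log\frac1{|y|}\Big)^{1/5}\Big),\qquad0<|y|\le r_1.
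\end{equation}
Then every smooth solution with $\|\theta_0\|_{L^\infty}\le M$ satisfies
\begin{equation}\label{t8}
\|\partial_x\theta(t)\|_{L^\infty}\le C(M,r_1)\,(1+t^{-8}).
\end{equation}
For $\epsilon=0$, every $\theta_0\in H^\infty(\R)$ generates a unique global smooth solution. Every vanishing viscosity solution with $\theta_0\in L^\infty(\R)$ is regular for $t>0$.
\item Let $\LL=|D|^\alpha$ with $\alpha\in\,]\alpha_0,1[$, and $\epsilon=0$. The smooth solution with data $\theta_0\in H^\infty(\R)$ is global if
\begin{equation}\label{large}
\|\theta_0\|_{L^\infty}^{\alpha}\|\theta_0'\|_{L^\infty}^{1-\alpha}\le\exp\big(c_*(1-\alpha)^{-1/4}\big).
\end{equation}
\end{enumerate}
\end{theorem}

No sign or symmetry is required of the data. Condition \eqref{Kexp} allows $K(y)\simeq|y|^{-2}|\log|y||^{-n}$ near zero for every $n$, whereas \eqref{Osg} requires $n\le1$.

Theorem \ref{thm2} rests on the next estimate. It produces the H\"older exponent $\gamma$ from an amount of diffusion that is smaller than any power of $\gamma$.

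\begin{proposition}\label{prop}
There are absolute constants $c_0,\gamma_0\in\,]0,\frac14]$ and $C_0$ with the following property. Let $\theta$ be a smooth solution of \eqref{eq}, \eqref{CCF} on $[0,T]$, with $k=0$, $\|\theta_0\|_{L^\infty}\le M$ and $\|\theta_0'\|_{L^\infty}\le M/R_0$. Let $\gamma\in\,]0,\gamma_0]$ and $R(t)=R_0+c_0\sqrt\gamma\,Mt$. If
\begin{equation}\label{hyp}
r\mu(r)\ge Me^{-c_0\gamma^{-1/4}}\Big(\frac r{R(t)}\Big)^\gamma\qquad\text{for }0<r\le3R(t),\ \ t\in[0,T],
\end{equation}
then
\begin{equation}\label{holder}
|\theta(x,t)-\theta(y,t)|\le\frac{C_0M}{\sqrt\gamma}\Big(\frac{|x-y|}{R(t)}\Big)^\gamma\qquad\text{for }x,y\in\R,\ \ t\in[0,T].
\end{equation}
\end{proposition}

To prove it we take $u=-H\theta$ and propagate two bounds together. The first is a lower bound for $|D|^\delta\theta$, with $\delta\simeq\sqrt\gamma$. At a minimum of $|D|^\delta\theta$ the nonlinear term has the favorable sign, unless the profile stays close to a square root over about $\delta^{-1/2}$ dyadic scales. Its amplitude is then so small that a very weak diffusion suffices. The second is a bound for an $L^p$ average of increments, with $p=1/(2\gamma)$. When it is saturated, the first bound forces the large increments onto a thin set, and the nonlinear term alone decreases the average.

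Two ideas here come from Silvestre and Vicol \cite{SV}. They conjectured a lower bound for $|D|\theta$ and related it to H\"older continuity of even monotone solutions. They also used the dissipation of truncations of $\theta$ by the nonlinear term. The Mellin transform was applied to this nonlinearity by C\'ordoba, C\'ordoba and Fontelos \cite{CCF1,CCF2}. The new points are the use of a derivative of small order and the coupling of the two bounds.

Theorem \ref{thm1} is proved by the nonlocal maximum principle of \cite{KNV}. The modulus has a jump at the origin as in \cite{Kis} and a slope proportional to $\mu$ as in \cite{DKSV}. The near part of the drift is absorbed by the diffusion as in \cite{Do,MX}.

\begin{remark}\label{rmk:sharp}
Theorem \ref{thm1} is optimal up to the value of $C_*$. Consider the Burgers equation with $\epsilon=0$ and $0\le K(y)\le C_K\mu(|y|)/|y|$. There is $c=c(\beta,C_K)>0$ such that, if $\int_0^{Mt}\mu\le cM$, then some smooth solution with $|\theta|\le M$ blows up at a time in $[t,Ct]$. For $\LL=|D|^\alpha$, $\alpha\in[\frac12,1[$, blowup occurs for data for which the left side of \eqref{large} is at most $C/(1-\alpha)$. Thus both parts of Theorem \ref{thm2} fail for the Burgers equation.
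\end{remark}

\begin{remark}
We do not prove global regularity of the CCF equation for all data at a fixed $\alpha<1$, nor the H\"older conjecture of \cite{SV}. The obstacle is the negative term in \eqref{Q}, which is the only reason for the hypothesis \eqref{hyp}. We do not claim that the exponent $1/5$ is optimal.
\end{remark}

Section \ref{sec2} contains the auxiliary lemmas. Proposition \ref{prop} is proved in Section \ref{sec3} and the theorems in Section \ref{sec4}. The appendix justifies Remark \ref{rmk:sharp}.

The letters $c,C$ denote positive constants that may change from line to line. They are absolute in Subsection \ref{sec:H} and Section \ref{sec3}. We write $\|\cdot\|_q$ for the $L^q$ norm. On $\R$ we have $|D|=H\partial_x$ and
\[
|D|^\delta f(x)=c_\delta\,\pv\int_\R\frac{f(x)-f(x+s)}{|s|^{1+\delta}}\dd s,\qquad c_\delta=\frac{\Gamma(1+\delta)}\pi\sin\frac{\pi\delta}2\simeq\delta\qquad(0<\delta\le1).
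\]

\section{Preliminary and auxiliary lemmas}\label{sec2}

\subsection{Auxiliary lemmas}

The symbol of $\LL$ is real, of at most quadratic growth, and at least $-2\|k\|_1$. The usual energy method therefore gives a unique local smooth solution for $\theta_0\in H^\infty$, which continues while $\|\nabla\theta\|_\infty+\|\nabla u\|_\infty$ is bounded. The next two lemmas are standard in nature. We prove them because only the lower bound \eqref{K} is assumed.

\begin{lemma}\label{lem:sup}
Let $\theta$ be a smooth solution. If $k=0$, then $\|\theta(t)\|_\infty$ is non-increasing. If $\divg u=0$, then $\|\theta(t)\|_\infty$ is bounded in terms of $\|\theta_0\|_2$, locally uniformly in $t>0$. If $\divg u=0$, $k=0$ and $\mu>0$, this bound tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
The first claim is the maximum principle. If $\divg u=0$, then $\|\theta(t)\|_2\le E:=e^{2\|k\|_1T}\|\theta_0\|_2$ on $[0,T]$. Let $M=\|\theta(t)\|_\infty$ and define $r$ by $|B_r|=4E^2/M^2$. The mean of $|\theta|$ on any ball of radius $r$ is at most $M/2$. Evaluating the equation at a maximum of $|\theta|$ gives
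\[
M'\le-c\,\mu\big(C(E/M)^{2/d}\big)M+2\|k\|_1M .
\]
By (\textbf A), the right side is at most $-c_EM^{1+2\beta/d}$ for large $M$. It is negative for all $M>0$ if $k=0$ and $\mu>0$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:high}
If a smooth solution satisfies $\|\theta(t)\|_{W^{1,\infty}}\le M_1$ on $[t_0,t_1]$, then $\|\nabla^n\theta(t)\|_\infty\le C(n,\tau,M_1)$ on $[t_0+\tau,t_1]$, for all $n$ and $\tau>0$. In particular, a smooth solution continues as long as it is bounded in $W^{1,\infty}$.
\end{lemma}

\begin{proof}
Let $\theta_j=\Delta_j\theta$ be the Littlewood-Paley blocks, with $j$ large, and let $S_j$ be the low-frequency cutoffs. Then
\[
\partial_t\theta_j+S_{j-1}u\cdot\nabla\theta_j+\LL\theta_j-\epsilon\Delta\theta_j=G_j:=S_{j-1}u\cdot\nabla\theta_j-\Delta_j(u\cdot\nabla\theta).
\]
We have $\|\Delta_iu\|_\infty\le C\|\theta_i\|_\infty$ for $i\ge0$, and $\|\nabla S_ju\|_\infty\le CjM_1$. Bony's decomposition gives $\|G_j\|_\infty\le C_sjM_12^{-js}\|\theta\|_{B^s_{\infty,\infty}}$ for every $s>0$.

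Let $\phi_r$ be a standard mollifier supported in $B_r$. If $r=C2^{-j}$ with $C$ large, then $\|\phi_r*\theta_j\|_\infty\le\frac12\|\theta_j\|_\infty$, while $K+k\ge cr^{-\beta}\phi_r$. Hence $\pm\LL\theta_j\ge c2^{\beta j}\|\theta_j\|_\infty$ at a point where $\pm\theta_j=\|\theta_j\|_\infty$ (compare \cite{WZ}). Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\theta_j\|_\infty+c2^{\beta j}\|\theta_j\|_\infty\le C_sjM_12^{-js}\|\theta\|_{B^s_{\infty,\infty}}.
\]
A bound in $B^s_{\infty,\infty}$ thus yields one in $B^{s+\beta/2}_{\infty,\infty}$ after any positive time, and we iterate from $s=1$. The last claim follows from $\|\nabla u\|_\infty\le C\|\theta\|_{W^{2,\infty}}$.
\end{proof}

\subsection{Modulus of continuity}

We prove \eqref{crit} in a form that allows the oscillation to grow at large distances.

\begin{lemma}\label{lem:lip}
There is $C_*=C_*(d,\beta,\mathcal P)$ such that \eqref{crit} holds for every smooth solution on $[0,t]$, with $t\|k\|_1\le1$, that satisfies
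\begin{equation}\label{osc}
|\theta(x,s)-\theta(y,s)|\le2M\max\Big\{1,\Big(\frac{|x-y|}{Mt}\Big)^{1/2}\Big\},\qquad s\in[0,t].
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\theta$ by $M^{-1}\theta(Mtx,ts)$ and $\mu$ by $t\mu(Mt\,\cdot)$, we may assume $M=t=1$ and $\|k\|_1\le1$. We shall choose $\kappa$ small and then $C_*\ge12/\kappa$ large. The other constants depend only on $d,\beta,\mathcal P$.

\textbf{Step 1: the modulus.}
Put $\bar\mu(r)=\max\{\mu(r),\frac14C_*r^{-\beta}\}$. By (\textbf A) we have $\int_r^1\mu\le2r^\beta\mu(r)$, so
\begin{equation}\label{mubar}
\mu(r)=\bar\mu(r)\qquad\text{whenever }r<1\text{ and }\int_r^1\mu\ge C_*/2.
\end{equation}
This includes all $r\le\rho$. With $b=\beta/2$, define a concave $C^1$ function by $\Omega(0)=0$ and
\[
\Omega'(\xi)=\begin{cases}\kappa\mu(\rho)\big(2-(\xi/\rho)^b\big),&\xi\le\rho,\\ \kappa\bar\mu(\xi),&\xi\ge\rho.\end{cases}
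\]
Set $\omega(\xi,s)=\Omega(\xi)+q(s)$, where $q(s)=3(1-s)^n$ and $n=(1+b)/\beta$. We claim that $|\theta(x,s)-\theta(y,s)|<\omega(|x-y|,s)$ for $s<1$. Letting $s\to1$ then gives $\|\nabla\theta(1)\|_\infty\le2\kappa\mu(\rho)\le\mu(\rho)$.

For $\xi\ge1$ we have $\Omega(\xi)\ge\xi\Omega'(\xi)\ge3\xi^{1/2}$. By \eqref{osc}, the claim holds when $|x-y|\ge1$, and it holds at $s=0$. Suppose that it fails. Since $\theta$ vanishes at infinity, there is a first time $s\in\,]0,1[$ and a pair $x,y$ with
\[
\theta(x,s)-\theta(y,s)=\omega(\xi,s)\le2,\qquad\xi=|x-y|\in\,]0,1[.
\]
We drop $s$ from the notation. If $\xi>\rho$, then $\int_\rho^\xi\mu\le2/\kappa\le C_*/2$. So \eqref{mubar} applies at $r=\xi$ in all cases. With $\lambda=\Omega'(\xi)$ we obtain
\begin{equation}\label{lam}
\mu(\xi)\ge\tfrac14C_*\xi^{-\beta},\qquad3\le\lambda\le2\kappa\mu(\xi).
\end{equation}

Let $I=\Omega(\xi)-\lambda\xi$ and $Y=\Omega(\xi)+\xi\int_\xi^\infty\Omega'(\eta)\eta^{-1}\dd\eta$. Then
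\begin{equation}\label{IY}
I\ge c\,\xi^{1+b},\qquad\lambda Y\le C\kappa\mu(\xi)I.
\end{equation}
Indeed, if $\xi\le\rho$, then $I=\frac b{1+b}\kappa\mu(\rho)\xi(\xi/\rho)^b$ and
\[
Y\le C\kappa\mu(\rho)\xi\big(1+\log(\rho/\xi)\big)\le C(\rho/\xi)^\beta I,
\]
and we use $\lambda\le2\kappa\mu(\rho)\le2\kappa(\xi/\rho)^\beta\mu(\xi)$. If $\xi\ge\rho$, then $\Omega'(\xi/4)\ge(1+c)\lambda$, as one sees by treating $\xi\le2\rho$ and $\xi\ge2\rho$ separately. Thus $I\ge c\lambda\xi$ and $Y\le I+(1+1/\beta)\lambda\xi\le CI$.

\textbf{Step 2: the diffusion.}
Let
\[
E(z)=\omega(\xi)-\theta(x+z)+\theta(y+z)\in[0,2\omega(\xi)],\qquad \mathcal D=\int_{|z|<\xi}E(z)\frac{\mu(|z|)}{|z|^d}\dd z.
\]
Since $E(0)=0$, we have $\Delta\theta(x)\le\Delta\theta(y)$ and $\LL\theta(x)-\LL\theta(y)=\int EK\ge\mathcal D-2\omega(\xi)$.

Let $B_x,B_y$ be the balls of radius $\xi$ about $x,y$. Let $z^*$ be the reflection of $z$ in the hyperplane bisecting $[x,y]$, and let $z_1$ be the signed distance to that hyperplane, positive at $x$. By concavity, $\theta(z)-\theta(z^*)\le q+I+2\lambda z_1$ on $B_x\setminus B_y$. Also $\int_{B_x\setminus B_y}2z_1=\int_{B_x}2z_1=\xi|B_x|$. Hence
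\[
\int_{|z|<\xi}E=(q+I+\lambda\xi)|B_x|-\int_{B_x\setminus B_y}\big(\theta(z)-\theta(z^*)\big)\dd z\ge(q+I)|B_x\cap B_y|,
\]
and so
\begin{equation}\label{Dlow}
\mathcal D\ge c\mu(\xi)(q+I).
\end{equation}

\textbf{Step 3: the drift.}
Split $S=S_1+S_2$ by a smooth radial cutoff, with $S_1$ supported in $|z|\le\xi$ and $S_2$ in $|z|\ge\xi/2$. As $\Psi$ has mean zero, $S_1$ contributes $-\int S_1E$ to $u(x)-u(y)$, which has size at most $C\mathcal D/\mu(\xi)$. As $\int\nabla S_2=0$ and $|\nabla S_2|\le C|z|^{-d-1}$, the part of $u$ generated by $S_2$ has gradient at most $C\int_{\xi/2}^\infty\omega(\eta)\eta^{-2}\dd\eta\le C(q+Y)/\xi$. Thus
\[
|u(x)-u(y)|\le C\big(\mathcal D/\mu(\xi)+q+Y\big).
\]
At the contact points $\nabla\theta(x)=\nabla\theta(y)$ has length $\lambda$. Also $2\omega(\xi)\le\lambda(q+Y)$. By \eqref{lam}--\eqref{Dlow}, for small $\kappa$,
\[
\partial_s\big(\theta(x)-\theta(y)\big)\le-(1-C\kappa)\mathcal D\le-cC_*\xi^{-\beta}(q+\xi^{1+b})\le-cC_*q^{1-1/n}.
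\]
The last step is Young's inequality. For large $C_*$ the right side is less than $q'=-n3^{1/n}q^{1-1/n}$, which is impossible at a first contact time.
\end{proof}

\subsection{An inequality for the Hilbert transform}\label{sec:H}

Fix a smooth even probability density $\phi$ supported in $[-1,1]$.

\begin{lemma}\label{lem:Q}
There are absolute constants $\delta_0\in\,]0,\frac14]$ and $c_1,C_1>0$ with the following property. Let $0<\delta\le\delta_0$ and $\theta\in H^\infty(\R)$, and suppose that $g:=|D|^\delta\theta-|D|^\delta\theta(0)\ge0$. Define
\[
v_\pm(z)=e^{-(1-\delta)z/2}g(\pm e^z),\qquad f_\pm=\phi*v_\pm.
\]
Then
\begin{equation}\label{Q}
Q:=|D|^\delta\big(\theta'H\theta\big)(0)\ge c_1\delta\sum_\pm\Big(\|f_\pm'\|_2^2-C_1\delta\|f_\pm\|_2^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=\theta-\theta(0)$ and $w=H\theta-H\theta(0)$. Subscripts $e$ and $o$ denote even and odd parts. Since $|D|^\delta\theta'(0)=g'(0)=0$,
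\begin{equation}\label{Q1}
Q=|D|^\delta(w\vartheta')(0)=-2c_\delta\int_0^\infty\big(w_o\vartheta_e'+w_e\vartheta_o'\big)\frac{\mathrm ds}{s^{1+\delta}}.
\end{equation}
Write $\widetilde f(\lambda)=\int_0^\infty f(s)s^{-\lambda-1}\dd s$ for $0<\re\lambda<1$. For $\zeta>0$, the transforms of $\cos(\zeta s)-1$ and $\sin(\zeta s)$ are
\[
\Gamma(-\lambda)\cos(\pi\lambda/2)\,\zeta^\lambda\qquad\text{and}\qquad-\Gamma(-\lambda)\sin(\pi\lambda/2)\,\zeta^\lambda .
\]
We insert the Fourier representation of $\theta$; all the integrals converge absolutely. Take
\[
\lambda=\sigma+i\tau,\qquad\sigma=\frac{1+\delta}2,\qquad \mathcal T=\tan\frac{\pi\lambda}2,\qquad G=\Big|\frac{\Gamma(\delta-\lambda)}{\Gamma(-\lambda)}\Big|^2 .
\]
Using $H\cos=\sin$, $H\sin=-\cos$ and $\lambda-\delta=1-\bar\lambda$, we find
\[
\widetilde w_o=-\mathcal T\widetilde\vartheta_e,\qquad\widetilde w_e=\mathcal T^{-1}\widetilde\vartheta_o,\qquad
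|\widetilde g_e|^2=G|\mathcal T|^2|\widetilde\vartheta_e|^2,\qquad|\widetilde g_o|^2=G|\mathcal T|^{-2}|\widetilde\vartheta_o|^2.
\]
Here the transforms of $w,\vartheta$ are evaluated at $\lambda$, and those of $g$ at $\lambda-\delta$. The operator $s\partial_s$ corresponds to multiplication by $\lambda$. Both $|s|^{-\sigma}w$ and $|s|^{1-\sigma}\vartheta'$ lie in $L^2(\mathrm ds/|s|)$, so Plancherel's theorem applies to \eqref{Q1}:
\[
Q=\frac{c_\delta}\pi\int_\R\Big(\re(\bar\lambda\mathcal T)|\widetilde\vartheta_e|^2-\re(\bar\lambda/\mathcal T)|\widetilde\vartheta_o|^2\Big)\dd\tau
=\frac{c_\delta}\pi\int_\R\big(E_+|\widetilde g_e|^2+E_-|\widetilde g_o|^2\big)\dd\tau.
\]
Since $\mathcal T=(\sin\pi\sigma+i\sinh\pi\tau)/(\cosh\pi\tau+\cos\pi\sigma)$, the symbols are
\[
E_\pm(\tau)=\frac1G\,\frac{\tau\sinh\pi\tau\pm\sigma\sin\pi\sigma}{\cosh\pi\tau\mp\cos\pi\sigma}.
\]

We claim that, for $0\le\delta\le\frac14$,
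\begin{equation}\label{symb}
E_\pm(\tau)\ge\pm\frac1{2\cosh\pi\tau}+\frac12\min\{\tau^2,1\}-C\delta.
\end{equation}
Stirling's formula gives $G\le C(1+|\tau|)^{1/2}$. So $E_\pm\ge1$ when $|\tau|$ exceeds an absolute constant $\tau_0$, and \eqref{symb} holds there. For $|\tau|\le\tau_0$, the symbols are smooth in $(\delta,\tau)$ and equal $\tau\tanh\pi\tau\pm(2\cosh\pi\tau)^{-1}$ at $\delta=0$. This proves \eqref{symb}.

Now $v_\pm\in L^1\cap L^2$. With $\widehat v(\tau)=\int e^{-i\tau z}v(z)\dd z$ we have $\widetilde g_e=\frac12(\widehat v_++\widehat v_-)$ and $\widetilde g_o=\frac12(\widehat v_+-\widehat v_-)$. Because $g\ge0$,
\[
\int_\R\frac{|\widetilde g_e|^2-|\widetilde g_o|^2}{\cosh\pi\tau}\dd\tau=\iint\frac{v_+(z)\,v_-(z')}{\cosh((z-z')/2)}\dd z\dd z'\ge0.
\]
Consequently
\[
Q\ge\frac{c_\delta}{2\pi}\sum_\pm\int_\R\Big(\frac12\min\{\tau^2,1\}-C\delta\Big)|\widehat v_\pm|^2\dd\tau.
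\]
Finally, $\min\{\tau^2,1\}\ge c(|\tau\widehat\phi|^2+|1-\widehat\phi|^2)$ and $1\le2|\widehat\phi|^2+2|1-\widehat\phi|^2$. For small $\delta$ the bracket is therefore at least $c|\tau\widehat\phi|^2-C\delta|\widehat\phi|^2$, which gives \eqref{Q}.
\end{proof}

\section{Proof of Proposition \ref{prop}: uniform-in-$\epsilon$ H\"older estimate for the CCF equation}\label{sec3}

\subsection{The main argument}

Changing $\theta$ to $-\theta$ if necessary, we write the equation as
\begin{equation}\label{eqH}
\partial_t\theta=H\theta\,\partial_x\theta-\LL\theta+\epsilon\partial_x^2\theta .
\end{equation}
By Lemma \ref{lem:sup}, $|\theta|\le M$. We shall choose absolute constants in this order: $A$ large, $N$ large, $c_0$ small, $\gamma_0$ small. Set
\[
\delta=N\sqrt\gamma,\qquad B=\gamma^{-1/2},\qquad p=\frac1{2\gamma}.
\]
For small $\gamma_0$ we have $8\gamma\le\delta\le\delta_0$, $B\ge4$ and $p\ge2$. With $\psi(s)=\frac1{\pi(1+s^2)}$, define
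\[
F(y,\rho,t)=\int_\R\big(\theta(y+\rho s,t)-\theta(y,t)\big)_+^p\,\psi(s)\dd s,\qquad y\in\R,\ \rho>0.
\]
The two bounds to be propagated are
\begin{align}
|D|^\delta\theta(x,t)&\ge-AMR(t)^{-\delta}&&\text{for all }x,\label{I}\\
F(y,\rho,t)&\le(BM)^p\big(\rho/R(t)\big)^{1/2}&&\text{for all }y,\rho.\label{II}
\end{align}
At any given time we can normalize $M=R=1$ by passing to $M^{-1}\theta(Rx,Rt/M)$. At that time we then have $R'=c_0\sqrt\gamma$, and \eqref{hyp} reads
\begin{equation}\label{hypn}
r\mu(r)\ge e^{-c_0\gamma^{-1/4}}r^\gamma,\qquad0<r\le3.
\end{equation}

We first check that \eqref{II} implies \eqref{holder}. In normalized variables, \eqref{II} gives
\begin{equation}\label{loc}
\int_{|z|\le\rho}\big(\theta(y+z)-\theta(y)\big)_+^p\dd z\le2\pi\rho\,(B\rho^\gamma)^p .
\end{equation}
Let $|x-y|\le l$ and take $\rho=2l$. By \eqref{loc} there is $y_1$ with $|x-y_1|\le2^{-p}l$ and $\theta(y_1)-\theta(y)\le CBl^\gamma$. Repeat this with $(y_1,2^{-p}l)$ in place of $(y,l)$, and so on. Since $2^{-p\gamma}=2^{-1/2}$, summation gives
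\begin{equation}\label{hn}
|\theta(x)-\theta(y)|\le CB|x-y|^\gamma,
\end{equation}
which is \eqref{holder}.

In the next two lemmas, \eqref{I} and \eqref{II} are both assumed to hold at a given time, which is normalized as above.

\begin{lemma}\label{lem:I}
If equality holds in \eqref{I} at $x$, then $\partial_t|D|^\delta\theta(x)\ge c_1C_1\delta^2$.
\end{lemma}

\begin{lemma}\label{lem:II}
If equality holds in \eqref{II} at $(y,\rho)$, then $\partial_tF(y,\rho)\le-F(y,\rho)$.
\end{lemma}

Assuming these lemmas, we finish the proof. The data satisfy
\[
|\theta_0(x+z)-\theta_0(x)|\le M\min\{|z|/R_0,2\}\le2M(|z|/R_0)^\gamma .
\]
Hence $\big||D|^\delta\theta_0\big|\le CMR_0^{-\delta}$ and $F(y,\rho,0)\le\sqrt2\,(2M)^p(\rho/R_0)^{1/2}$. For large $A$, both \eqref{I} and \eqref{II} are therefore strict at $t=0$.

As $\theta$ is bounded and Lipschitz, $F\le\min\{C_{\theta,p}\,\rho,(2M)^p\}$ on $[0,T]$. So \eqref{II} is strict for $\rho$ outside a compact subset of $]0,\infty[$. On that subset, $F\to0$ uniformly as $|y|\to\infty$. Likewise $|D|^\delta\theta\to0$ uniformly as $|x|\to\infty$. If strictness is ever lost, there is thus a first positive time at which both bounds hold and one of them is an equality at some point. We normalize at that time.

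If the equality is in \eqref{I}, then $\partial_t|D|^\delta\theta(x)\le A\delta R'\le Ac_0\delta^2$. This contradicts Lemma \ref{lem:I} when $c_0<c_1C_1/A$. If it is in \eqref{II}, then $\partial_tF\ge-\frac12R'F\ge-\frac12F$, which contradicts Lemma \ref{lem:II}. Thus \eqref{II} holds on $[0,T]$, and Proposition \ref{prop} follows. \qed

\subsection{Proof of Lemmas \ref{lem:I} and \ref{lem:II}}

\begin{proof}[Proof of Lemma \ref{lem:I}]
Translate so that $x=0$, and use the notation of Lemma \ref{lem:Q}. Then $g=|D|^\delta\theta+A\ge0$ and $g(0)=0$. By \eqref{eqH},
\begin{equation}\label{dtI}
\partial_t|D|^\delta\theta(0)\ge Q+\int_\R g(s)K(s)\dd s.
\end{equation}

\textbf{Step 1: bounds for $f_\pm$.}
Write $r=e^z$. Then
\[
f_\pm(z)=r^{-(1-\delta)/2}\int_\R\chi(s)g(\pm rs)\dd s,\qquad\chi(s)=\phi(\log s)\,s^{-(3-\delta)/2}1_{s>0}.
\]
The function $\chi$ is supported in $[1/e,e]$ and smooth uniformly in $\delta$, and $\frac12\le\int\chi\le2$. Thus $|D|^\delta\chi$ is uniformly bounded, has mean zero, and is at most $C\delta|s|^{-1-\delta}$ in size for $|s|\ge6$. Using $|\theta|\le1$, \eqref{hn} and $\gamma\le\delta/2$, we get
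\[
\Big|\int\chi(s)(|D|^\delta\theta)(\pm rs)\dd s\Big|=r^{-\delta}\Big|\int|D|^\delta\chi(s)\big(\theta(\pm rs)-\theta(0)\big)\dd s\Big|\le Cr^{-\delta}\min\{1,Br^\gamma\},
\]
where $C$ is independent of $A$. We now fix $A$ so large that also $A/2\ge C+1$. Then $1\le e^{(1-\delta)z/2}f_\pm(z)\le C$ for $z\ge0$, and for all $z$
\[
0\le f_\pm(z)\le U(z):=CBe^{-(1-\delta)z/2}\max\{1,e^{(\gamma-\delta)z}\}.
\]
In particular,
\begin{equation}\label{fU}
\|f_\pm\|_2^2\ge1,\qquad\int_0^\infty f_\pm U\le CB,\qquad U(z+h)\le e^{-h/4}U(z)\quad(h\ge0).
\end{equation}

\textbf{Step 2: the nonlinear term.}
For $f=f_\pm$ and $h>0$,
\[
\|f\|_2^2=\int f\,\big(f-f(\cdot+h)\big)+\int f\,f(\cdot+h)\le h\|f\|_2\|f'\|_2+e^{-h/4}\int fU .
\]
Hence $h^2\|f'\|_2^2\ge\|f\|_2^2-2e^{-h/4}\int fU$. Take $h=(2C_1\delta)^{-1/2}=(2C_1N)^{-1/2}\gamma^{-1/4}$. If $c_0$ is small in terms of $N$, then $e^{-h/4}\le\nu^2$, where $\nu:=e^{-c_0\gamma^{-1/4}}$. Lemma \ref{lem:Q} gives
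\[
Q\ge c_1C_1\delta^2\sum_\pm\Big(\|f_\pm\|_2^2-4\nu^2\int_\R f_\pm U\Big).
\]
Since $B\nu\to0$ as $\gamma\to0$, \eqref{fU} shows that for small $\gamma_0$
\begin{equation}\label{Q2}
Q\ge c_1C_1\delta^2-C\nu^2\sum_\pm\int_{-\infty}^0f_\pm U.
\end{equation}

\textbf{Step 3: the diffusion.}
For $z\le0$ we have $U(z)=CBe^{(\gamma-(1+\delta)/2)z}$. By \eqref{K} and \eqref{hypn},
\[
\int gK\ge\sum_\pm\int_\R v_\pm(z)e^{(1-\delta)z/2}\mu(e^z)\dd z
\ge\nu\sum_\pm\int_{-\infty}^1v_\pm(z)e^{(\gamma-(1+\delta)/2)z}\dd z
\ge\frac{c\nu}B\sum_\pm\int_{-\infty}^0f_\pm U .
\]
For small $\gamma_0$ this absorbs the last term of \eqref{Q2}, again because $B\nu\to0$. The lemma follows from \eqref{dtI}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:II}]
Since $F\le2^p$, we have $\rho\le1$. Put $m=B\rho^\gamma$, so that $F(y,\rho)=m^p$, and let
\[
\Theta(s)=\frac{\theta(y+\rho s)-\theta(y)}m,\qquad W(s)=\frac{H\theta(y+\rho s)-H\theta(y)}m .
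\]
By \eqref{II}, \eqref{loc} and \eqref{hn}, for all $z\in\R$ and $l>0$,
\begin{gather}
\int\Theta_+^p\psi=1,\qquad\int\big(\Theta(s)-\Theta(z)\big)_+^p\psi(s-z)\dd s\le1,\label{T1}\\
\int_{|s|\le l}\Theta_+^p\le2\pi l^{3/2},\qquad|\Theta(s)|\le C|s|^\gamma.\label{T2}
\end{gather}
Summing \eqref{T2} over dyadic intervals gives $\int\Theta_+^{p+1}\psi\le C$. It also gives $\int_{|s|>l_0}\Theta_+^p\psi\le\frac14$ for an absolute $l_0$. Since $2^{-p}\le\frac14$, the set $\mathcal G=\{|s|\le l_0:\Theta(s)\ge\frac12\}$ satisfies
\begin{equation}\label{G}
\int_{\mathcal G}\Theta^p\psi\ge\frac12,\qquad\text{and hence}\qquad\int\Theta_+^{p-1}\psi\ge c.
\end{equation}

\textbf{Step 1: $\Theta$ is small on average.}
We claim that
\begin{equation}\label{Xi}
\Xi:=\int_\R\frac{|\Theta(s)|}{|s|^{1+\delta}}\dd s\le\frac CN .
\end{equation}
Suppose $\Theta(z)=-b<0$. We use H\"older's inequality, \eqref{T1} and $\psi(s)\le(1+|z|)^2\psi(s-z)$ to get
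\[
1+b\int\Theta_+^{p-1}\psi=\int(\Theta+b)\Theta_+^{p-1}\psi\le\Big(\int(\Theta+b)_+^p\psi\Big)^{1/p}\le(1+|z|)^{4\gamma}.
\]
By \eqref{G} and $4\gamma\le\delta/2$, the negative part of $\Theta$ obeys $\Theta_-(z)\le C\gamma(1+|z|)^{\delta/2}\log(1+|z|)$. Therefore
\[
\int\frac{\Theta_-(s)}{|s|^{1+\delta}}\dd s\le\frac{C\gamma}{\delta^2}=\frac C{N^2}.
\]
On the other hand, \eqref{I} gives
\[
\int\frac{\Theta(s)}{|s|^{1+\delta}}\dd s=-\frac{\rho^\delta|D|^\delta\theta(y)}{c_\delta m}\le\frac{A\rho^{\delta-\gamma}}{c_\delta B}\le\frac CN .
\]
As $|\Theta|=\Theta+2\Theta_-$, this proves \eqref{Xi}.

\textbf{Step 2: the time derivative.}
The function $F(\cdot,\rho)$ has a global maximum at $y$. By convexity of $\xi\mapsto\xi_+^p$, so does the smooth function
\[
y'\longmapsto\int\Theta_+^{p-1}(s)\big(\theta(y'+\rho s)-\theta(y')\big)\psi(s)\dd s.
\]
Hence the terms $-\LL\theta+\epsilon\partial_x^2\theta$ make a non-positive contribution to $\partial_tF$. Since $\partial_yF=0$, we may also subtract the constant $H\theta(y)$ from $H\theta$ in the nonlinear term. Thus
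\[
\partial_tF\le\frac m\rho\,F\,J,\qquad J:=\int\psi\,W\,\partial_s(\Theta_+^p)\dd s.
\]
As $m/\rho\ge1$, it suffices to prove $J\le-1$.

We have $W(s)=\frac1\pi\pv\int\Theta(r)\big(\frac1{s-r}+\frac1r\big)\dd r$. The identity $\psi(r)-\psi(s)=\pi(s^2-r^2)\psi(r)\psi(s)$ then yields
\[
\psi W=H(\psi\Theta)-(b_1s+b_0)\psi,\qquad b_1=\int\Theta\psi,\qquad b_0=-\int\frac{\Theta(r)\psi(r)}r\dd r.
\]
Here $|b_0|+|b_1|\le C\Xi\le C$. Both $\psi'$ and $(s\psi)'=|D|\psi$ are bounded in size by $\psi$. Integrating by parts,
\begin{equation}\label{J1}
J\le C-\int\Theta_+^p\,|D|(\psi\Theta)\dd s.
\end{equation}
Let $V=\Theta_+^{p+1}/(p+1)$. By convexity,
\[
Z(s,r):=V(r)-V(s)+\Theta_+^p(s)\big(\Theta(s)-\Theta(r)\big)\ge0.
\]
Multiply the formula
\[
|D|(\psi\Theta)(s)=\Theta(s)|D|\psi(s)+\frac1\pi\pv\int\psi(r)\frac{\Theta(s)-\Theta(r)}{(s-r)^2}\dd r
\]
by $\Theta_+^p(s)$ and integrate. By symmetry, $\frac1\pi\pv\iint\psi(r)\frac{V(s)-V(r)}{(s-r)^2}=-\int V|D|\psi$. We obtain
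\[
\int\Theta_+^p\,|D|(\psi\Theta)=p\int V|D|\psi+\frac1\pi\iint\frac{\psi(r)Z(s,r)}{(s-r)^2}\dd r\dd s .
\]
The first term on the right is at least $-\int\Theta_+^{p+1}\psi\ge-C$. So \eqref{J1} becomes
\begin{equation}\label{J2}
J\le C-\frac1\pi\iint\frac{\psi(r)Z(s,r)}{(s-r)^2}\dd r\dd s.
\end{equation}

\textbf{Step 3: the gain from the nonlinear term.}
By \eqref{Xi}, the set $\{|r|\le l_0+1:\Theta(r)>\frac18\}$ has measure at most $\kappa:=C/N$, and $\kappa\le1$ for large $N$. For each $s\in\mathcal G$, the set of $r$ with $|r-s|\le\kappa$ and $\Theta(r)\le\frac18$ therefore has measure at least $\kappa$. For such $r$ we have $\psi(r)\ge c\psi(s)$ and
\[
Z(s,r)\ge\Theta(s)^p\Big(\frac p{p+1}\Theta(s)-\frac18\Big)\ge\frac18\Theta(s)^p .
\]
By \eqref{G}, the double integral in \eqref{J2} is at least $c/\kappa$. Hence $J\le C-cN$, with $c,C$ independent of $N$. Fixing $N$ large gives $J\le-1$.
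\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}: the regularization time for a general velocity law}

If $|\theta|\le M$, then \eqref{osc} holds, and \eqref{crit} follows from Lemma \ref{lem:lip}.

In (1), the approximate solutions are bounded by $M$. For $t>T_*$ there is $\rho>0$ with $\int_\rho^{Mt}\mu\ge C_*M$, and the same $\rho$ works at all later times. So \eqref{crit} and Lemma \ref{lem:high} bound all spatial derivatives uniformly in $\epsilon$. These bounds pass to the limit.

In (2), Lemma \ref{lem:sup} gives a uniform bound $M$ on any interval $[t_0,T]$ with $t_0>0$. Under \eqref{Osg}, we can apply \eqref{crit} on subintervals of any small fixed length. If instead $k=0$ and $\mu>0$, choose $M$ so small that $\int_0^M\mu>C_*M$; this is possible because $\mu(0+)=\infty$. By Lemma \ref{lem:sup}, $|\theta|\le M$ after a time that depends on the data only through $\|\theta_0\|_2$. We apply \eqref{crit} on all later intervals of length one. In both cases Lemma \ref{lem:high} finishes the proof. \qed

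\subsection{Proof of Theorem \ref{thm2}: global regularity beyond the logarithmic threshold}

We take $c_*=c_0/10$.

(1) We may assume $r_1\le1/e$. Let $\mu(r)$ be $r^{-1}\exp(-c_*|\log r|^{1/5})$ times a continuous non-increasing cutoff that equals $1$ for $r\le r_1/2$ and $0$ for $r\ge r_1$. Then \eqref{K} and (\textbf A) hold with $k=0$ and $\beta=\frac12$. We claim that for $\ell\ge\ell_0(M,r_1)$, as long as the solution is smooth,
\begin{equation}\label{step}
\|\partial_x\theta(t_0)\|_\infty\le Me^{2\ell}\quad\Longrightarrow\quad\|\partial_x\theta(t_0+e^{-\ell/8})\|_\infty\le Me^\ell .
\end{equation}

Take $t_0=0$. We apply Proposition \ref{prop} with
\[
\gamma=\ell^{-4/5},\qquad R_0=e^{-2\ell},\qquad T=e^{-\ell/8},
\]
so that $\gamma^{-1/4}=\gamma\ell=\ell^{1/5}$. For large $\ell$ we have $\gamma\le\gamma_0$ and $3R(T)\le r_1/2$. To check \eqref{hyp}, let $r\le3R(t)$ and $j=\max\{0,\log(R(t)/r)\}$. Then
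\[
|\log r|^{1/5}\le(2\ell+j)^{1/5}\le\ell^{1/5}(2+j/\ell)=2\ell^{1/5}+\gamma j .
\]
Thus $r\mu(r)\ge\frac13e^{-2c_*\ell^{1/5}}(r/R(t))^\gamma$, which gives \eqref{hyp} for large $\ell$.

Set $L=e^{-\ell/2}$ and $m=\exp(-\frac15\ell^{1/5})$. For large $\ell$ and $t\in[T/2,T]$ we have $R(t)\ge e^{-\ell/4}$. So \eqref{holder} gives
\[
|\theta(x,t)-\theta(y,t)|\le C_0M\ell^{2/5}e^{-\frac14\ell^{1/5}}\Big(\frac{|x-y|}L\Big)^\gamma\le m\max\Big\{1,\Big(\frac{|x-y|}L\Big)^{1/2}\Big\}.
\]
Also, for large $\ell$,
\[
\frac Lm\le\frac T2,\qquad\int_{L/2}^L\mu\ge e^{-c_*\ell^{1/5}}\log2\ge C_*m .
\]
We apply Lemma \ref{lem:lip} on $[T-L/m,T]$, with $m$ in place of $M$ and $\rho=L/2$. It gives $\|\partial_x\theta(T)\|_\infty\le\mu(L/2)\le2e^{\ell/2}\le Me^\ell$, which proves \eqref{step}.

Now let $t>0$ lie in the interval of smooth existence, and put
\[
\ell=\max\{\ell_0,8\log(2/t)\},\qquad t_n=t-\sum_{0\le i<n}e^{-2^i\ell/8}.
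\]
Then $t_n\ge t-2e^{-\ell/8}\ge0$. The bound $\|\partial_x\theta(t_n)\|_\infty\le Me^{2^n\ell}$ holds for large $n$, because $\theta$ is smooth on $[0,t]$. By \eqref{step} it passes from $n$ to $n-1$. At $n=0$ it gives \eqref{t8}. Global existence and the regularity of vanishing viscosity solutions now follow from Lemma \ref{lem:high}.

(2) Assume $\theta_0\ne0$ and $\alpha\ge\frac12$. Here $\mu(r)=c_\alpha r^{-\alpha}$ with $c_\alpha\simeq1$, and we may take $\beta=\frac12$. Let
\[
M=\|\theta_0\|_\infty,\qquad R_0=M/\|\theta_0'\|_\infty,\qquad\gamma=2(1-\alpha).
\]
For $r\le3R(t)$, condition \eqref{large} gives
\[
r\mu(r)\ge cR_0^{1-\alpha}\big(r/R(t)\big)^\gamma\ge cMe^{-c_*(1-\alpha)^{-1/4}}\big(r/R(t)\big)^\gamma .
\]
If $\alpha_0$ is close to $1$, then $\gamma\le\gamma_0$ and \eqref{hyp} holds for all times. By Proposition \ref{prop}, the $\dot C^\gamma$ seminorm of $\theta$ is at most some $M_1$ on the whole interval of smooth existence.

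Put $m=M_1L^\gamma$. Since $1-\alpha<\gamma<1$, for small $L$ we have $\int_{L/2}^L\mu\ge cL^{1-\alpha}\ge C_*m$, and $L/m$ is shorter than the local existence time. Lemma \ref{lem:lip}, applied on intervals of length $L/m$, gives $\|\partial_x\theta(t)\|_\infty\le\mu(L/2)$ for $t\ge L/m$. The solution is global by Lemma \ref{lem:high}. \qed

\section{Appendix}

\begin{proof}[Justification of Remark \ref{rmk:sharp}]
We follow the weighted-integral argument of \cite{DDL,DKSV} and keep track of the scales. Fix an odd $\eta\in C_c^\infty(\R)$ with $|\eta|\le1$ and $\int_0^1(1-x)\eta(x)\dd x\ge\frac14$; then $\|\eta'\|_\infty\ge1$. Let $R=\|\eta'\|_\infty Mt$ and $\theta_0(x)=-M\eta(x/R)$. The solution is odd and bounded by $M$. Since $\frac{\mathrm d}{\mathrm ds}\|\partial_x\theta(s)\|_\infty\le\|\partial_x\theta(s)\|_\infty^2$, it is smooth on $[0,t[$.

Let $w(x)=\operatorname{sgn}(x)(1-|x|/R)_+$ and $J=-\int\theta w$. Then $J(0)\ge MR/2$ and $J\le MR$. By (\textbf A),
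\[
\|\LL w\|_1\le C\int\min\{|y|,R\}K(y)\dd y\le C\int_0^R\mu\le C\int_0^{Mt}\mu .
\]
Since $\theta$ vanishes at $x=0$, the Cauchy-Schwarz inequality gives
\[
J'=\frac1{2R}\int_{-R}^R\theta^2+\int\theta\,\LL w\ge\frac{3J^2}{4R^2}-CM\int_0^{Mt}\mu .
\]
If $\int_0^{Mt}\mu\le cM$ with $c$ small, then $J$ increases and $J'\ge J^2/(2R^2)$. Smoothness is therefore lost by the time $4R/M=Ct$.

For $\LL=|D|^\alpha$ with $\alpha\in[\frac12,1[$, the hypothesis holds when $MR^{\alpha-1}=C/(1-\alpha)$ with $C$ large. For these data the left side of \eqref{large} is comparable to $MR^{\alpha-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, Ann. of Math. 171 (2010).
\bibitem{Choi} H. Choi, Global well-posedness of slightly supercritical SQG equations and gradient estimate, arXiv:2112.06416.
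\bibitem{CCF1} A. C\'ordoba, D. C\'ordoba and M. Fontelos, Formation of singularities for a transport equation with nonlocal velocity, Ann. of Math. 162 (2005).
\bibitem{CCF2} A. C\'ordoba, D. C\'ordoba and M. Fontelos, Integral inequalities for the Hilbert transform applied to a nonlocal transport equation, J. Math. Pures Appl. 86 (2006).
\bibitem{CzV} M. Coti Zelati and V. Vicol, On the global regularity for the supercritical SQG equation, arXiv:1410.3186.
\bibitem{Dab} M. Dabkowski, Eventual regularity of the solutions to the supercritical dissipative quasi-geostrophic equation, arXiv:1007.2970.
\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, Global well-posedness of slightly supercritical active scalar equations, arXiv:1203.6302.
\bibitem{Do} T. Do, On a 1D transport equation with nonlocal velocity and supercritical dissipation, arXiv:1304.4296.
\bibitem{Dong} H. Dong, Well-posedness for a transport equation with nonlocal velocity, J. Funct. Anal. 255 (2008).
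\bibitem{DDL} H. Dong, D. Du and D. Li, Finite time singularities and global well-posedness for fractal Burgers equations, Indiana Univ. Math. J. 58 (2009).
\bibitem{FM} L. C. F. Ferreira and V. V. C. Moitinho, Global smoothness for a 1D supercritical transport model with nonlocal velocity, arXiv:1809.04373.
\bibitem{Kis} A. Kiselev, Nonlocal maximum principles for active scalars, arXiv:1009.0542.
\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, Blow up and regularity for fractal Burgers equation, Dyn. Partial Differ. Equ. 5 (2008).
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, Invent. Math. 167 (2007).
\bibitem{LiR} D. Li and J. Rodrigo, Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation, Adv. Math. 217 (2008).
\bibitem{MX} C. Miao and L. Xue, On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion, arXiv:1507.04806.
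\bibitem{Sil} L. Silvestre, Eventual regularization for the slightly supercritical quasi-geostrophic equation, arXiv:0812.4901.
\bibitem{SV} L. Silvestre and V. Vicol, On a transport equation with nonlocal drift, arXiv:1408.1056.
\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, Comm. Math. Phys. 301 (2011).
\end{thebibliography}

\end{document}
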